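\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\supp}{supp}

\title[Sumset growth for regular sets]{A short proof of sumset growth for Ahlfors--David regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tyrrell's theorem that an Ahlfors--David regular set $A\subseteq[N]$ of dimension $0\leq\al<1$ and regularity constant $M\geq2$ satisfies
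\[\abs{A+A}\geq\abs{A}^{1+c(1-\al)/\log M}\]
for an absolute constant $c>0$. The original proof uses an entropic inverse theorem and Freiman's structure theorem. Ours uses only the basic properties of entropy, Pinsker's inequality and the pigeonhole principle, and it gives the explicit value $c=1/12000$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The discrete setting}
Throughout, $[N]=\{1,\ldots,N\}$ and logarithms are natural.

\begin{defn}
A non-empty set $A\subseteq[N]$ is \emph{$(\al,M)$-Ahlfors--David regular} if
\[M^{-1}t^\al\leq\abs{A\cap[a-t,a+t]}\leq Mt^\al\]
for all $a\in A$ and all real $1\leq t\leq N$.
\end{defn}

Our purpose is to give an elementary proof of the following theorem, which Tyrrell \cite[Theorem 1.2]{Tyr} proved with an unspecified absolute constant $c>0$.

\begin{thm}\label{main}
Let $N\geq1$, $0\leq\al<1$ and $M\geq2$, and put $c=1/12000$. Every $(\al,M)$-Ahlfors--David regular set $A\subseteq[N]$ satisfies
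\[\abs{A+A}\geq\abs{A}^{1+\frac{c(1-\al)}{\log M}}.\]
\end{thm}

\subsection{The continuous setting}
There is a version of Theorem \ref{main} for the covering numbers of regular subsets of $[0,1]$, namely \cite[Theorem 1.4]{Tyr}. It is deduced in \cite[Section 6]{Tyr} by a discretisation which uses only the statement of the discrete theorem. That deduction applies unchanged, and we do not repeat it.

\subsection{Background and motivation}
Dyatlov and Zahl \cite{DZ} showed that regular subsets of the line have small additive energy, and hence large sumsets. Their gain in the exponent is quasipolynomial in $1/M$, and Cladek and Tao \cite{CT} made it polynomial. Unpublished work of Murphy, described in \cite{Tyr}, gives a gain of order $1/(\log M\log\log\log M)$ for fixed $\al$. For sumsets, Tyrrell reached the order $1/\log M$, which is best possible by an example in \cite[Section 6.8.3]{DZ}; see also \cite[Appendix A]{Tyr}.

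Tyrrell's proof splits two random points of $A$ into digits and adds them digit by digit. Carrying may cost $\log2$ in entropy at each digit, so each digit has to gain more than this. To obtain so large a gain, he applies an inverse theorem of Green, Manners and Tao \cite{GMT} and then Freiman's structure theorem. We localise only one of the two summands. There is then no carry, and any fixed positive gain per scale is enough. Such a gain comes from a local form of the pigeonhole argument behind Freiman's observation \cite{Fre} that $S-S$ is a group whenever $\abs{S-S}<\frac32\abs{S}$.

Several of the ingredients come from earlier work. From \cite{Tyr} we keep the plan of summing a constant entropy gain over scales of ratio $M^{O(1/(\al(1-\al)))}$, and the final comparison with $\abs A$. The principle that slow entropy growth forces approximate translation invariance goes back to Kaimanovich and Vershik \cite{KV}, and it underlies Hochman's multiscale inverse theorem \cite{Hoc}. Our good points are a localised form of those selected by relative entropy in the proof of \cite[Proposition 1.2]{GMT}; that paper also combines them with Freiman's observation to treat very small entropic doubling. Taking differences of good points as almost periods is in the spirit of Croot and Sisask \cite{CS}. Finally, the incompatibility of regularity with approximate invariance along a long progression is central to \cite{DZ} and to the higher-dimensional part of \cite{CT}. The only external results that we use without proof are the textbook facts in Section \ref{prelim}.

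\subsection{Proof sketch}
Take $X$ and $Y$ independent and uniform on $A$, and let $h(r)$ be the entropy of $X+Y$ when the position of $Y$ is known to precision $r$. Then $h(1)=\log\abs A$, while $h$ never exceeds $\log\abs{A+A}$. We show that $h(qr)-h(r)\geq1/648$ whenever $qr\leq N$, where $q=M^{O(1/(\al(1-\al)))}$. The theorem follows by telescoping.

Suppose that one increment is smaller. Then most points $y\in A$ are \emph{good}: learning that $Y$ is within $r$ of $y$ tells us little more about $X+Y$ than learning which interval of length $qr$ contains $Y$. The difference of two good points in the same such interval is an almost period of the law of $X$, up to a displacement $O(r)$. Conversely, an almost period must move some good point close to another one. Hence the sum of two of these differences is again one of them, up to $O(r)$, and we can keep adding without any loss in the quality of the almost periods. Since $\al>0$, there is a difference much larger than $r$ to start from. We obtain a long approximate progression of almost periods, which is impossible since $\al<1$.

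\section{Preliminaries}\label{prelim}
Let $Z$ and $W$ be finitely supported random variables, and write $p(z\mid w)=\P(Z=z\mid W=w)$. The conditional entropy of $Z$ given $W$ is
\[H(Z\mid W)=\E\log\frac1{p(Z\mid W)}.\]
It is at most $\log\abs{\supp Z}$. For finitely supported probability measures $\nu$ and $\nu'$ on $\R$, the total variation distance is
\[\Delta(\nu,\nu')=\max_{E\subseteq\R}\abs{\nu(E)-\nu'(E)}.\]
Pinsker's inequality states that, if $\supp\nu\subseteq\supp\nu'$, then
\begin{equation}\label{pinsker}
\sum_{z\in\supp\nu}\nu(z)\log\frac{\nu(z)}{\nu'(z)}\geq2\Delta(\nu,\nu')^2.
\end{equation}
Proofs can be found in \cite[Chapter 2 and Lemma 11.6.1]{CoT}.

\section{Structure of Ahlfors--David regular sets}
In this section and the next, we fix an $(\al,M)$-Ahlfors--David regular set $A\subseteq[N]$, where $0<\al<1$ and $M\geq2$. We set
\[L=\left\lceil M^{8/(\al(1-\al))}\right\rceil,\qquad\text{so that}\qquad\min\{L^\al,L^{1-\al}\}\geq M^8\geq64M^2.\]
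For a positive integer $r$, let $\I_r$ be the partition of $\R$ into the intervals $[nr,(n+1)r)$ with $n\in\Z$, and let $I_r(y)$ be the member of $\I_r$ containing $y$.

Regularity enters through two counting lemmas. The first uses $\al>0$ to find two points which are neither too close nor too far apart.

\begin{lemma}\label{pair}
Let $r$ be a positive integer with $Lr\leq N$, and let $G\subseteq A$ satisfy $\abs G\geq\frac89\abs A$. Then some interval of $\I_{Lr}$ contains points $y,y'\in G$ with $y-y'>16r$.
\end{lemma}

\begin{proof}
If an interval of $\I_{Lr}$ meets $A$, then it and its two neighbours together contain at least $(Lr)^\al/M$ points of $A$. So at most $3M\abs A(Lr)^{-\al}$ intervals meet $A$, and one of them contains at least
\[\frac{8(Lr)^\al}{27M}\geq\frac{512}{27}Mr^\al>M(16r)^\al\]
points of $G$. By the upper regularity bound, these points cannot all lie within $16r$ of the smallest of them.
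\end{proof}

The second uses $\al<1$ to show that $A$ cannot contain most of a long approximate progression. It is a variant of \cite[Proposition 6.13]{DZ}.

\begin{lemma}\label{sparse}
Let $d\geq4$ and $2Ld\leq N$. Suppose that any two distinct points $a,a'$ of a set $S\subseteq A$ satisfy $d/2<\abs{a-a'}\leq\frac54Ld$. Then $\abs S\leq L/8$.
\end{lemma}

\begin{proof}
The intervals $[a-d/4,a+d/4]$ with $a\in S$ are disjoint, and they all lie within $2Ld$ of any one point of $S$. Counting the points of $A$ in them gives
\[\abs S\,M^{-1}(d/4)^\al\leq M(2Ld)^\al.\]
Hence $\abs S\leq8M^2L^\al\leq L/8$.
\end{proof}

\section{Local entropy growth}

\subsection{Setup}
Let $\mu$ be the uniform probability measure on $A$, and let $X$ and $Y$ be independent with law $\mu$. For an interval $I$ which meets $A$, and for a positive integer $r$, define
\[\nu_I(E)=\P(X+Y\in E\mid Y\in I),\qquad h(r)=H\bigl(X+Y\mid I_r(Y)\bigr).\]
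Put $q=4L^2$, and fix for this section a positive integer $r$ such that $R=qr\leq N$. We call $y\in A$ \emph{good} if
\[\Delta\bigl(\nu_{I_r(y)},\nu_{I_R(y)}\bigr)\leq\frac1{12}.\]
Let $G$ be the set of good points, and let
\[D=\{y-y':y,y'\in G,\ I_R(y)=I_R(y')\}.\]
Note that $D=-D$.

\subsection{Two lemmas on almost periods}
We first show that the elements of $D$ are almost periods of $\mu$.

\begin{lemma}\label{period}
For every $d\in D$ and every $E\subseteq\R$,
\[\mu\bigl(E+d+[-2r,2r]\bigr)\geq\mu(E)-\tfrac16.\]
\end{lemma}

\begin{proof}
Write $d=y-y'$ with $y,y'\in G$ and $I_R(y)=I_R(y')$, and put $I=I_r(y)$ and $I'=I_r(y')$. Both $\nu_I$ and $\nu_{I'}$ are within $1/12$ of $\nu_{I_R(y)}$, so $\Delta(\nu_I,\nu_{I'})\leq1/6$. Conditioning on $Y$ does not change the law of $X$, and therefore
\[\mu(E)\leq\nu_I(E+I)\leq\nu_{I'}(E+I)+\tfrac16\leq\mu(E+I-I')+\tfrac16.\]
It remains to note that $I-I'\subseteq d+[-2r,2r]$.
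\end{proof}

Next we show that, if most points are good, then $D$ is approximately closed under addition.

\begin{lemma}\label{closed}
Suppose that $\mu(G)>8/9$. If $d,d'\in D$ and $4r\leq d+d'\leq R/2-4r$, then some element of $D$ lies within $4r$ of $d+d'$.
\end{lemma}

\begin{proof}
Cut each interval of $\I_R$ into two half-open halves. Let $G_1$ and $G_2$ consist of the good points in the left halves and in the right halves respectively. One of these two sets has measure greater than $4/9$.

Suppose that it is $G_1$. Two applications of Lemma \ref{period} give
\[\mu\bigl(G_1+d+d'+[-4r,4r]\bigr)>\tfrac49-\tfrac13=\tfrac19,\]
so this set contains a good point $y$. Thus $y-y'$ is within $4r$ of $d+d'$ for some $y'\in G_1$. In particular $0\leq y-y'\leq R/2$. As $y'$ lies in the left half of $I_R(y')$, it follows that $y\in I_R(y')$, and so $y-y'\in D$.

If it is $G_2$, the same argument with $-d$ and $-d'$ gives $y\in G$ and $y'\in G_2$ such that $y'-y$ is within $4r$ of $d+d'$. Now $0\leq y'-y\leq R/2$ and $y'$ lies in the right half of $I_R(y')$, so $y'-y\in D$.
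\end{proof}

\subsection{The gain at one scale}

\begin{prop}\label{local}
We have $h(R)-h(r)\geq1/648$.
\end{prop}

\begin{proof}
Since $r$ divides $R$, the interval $I_r(Y)$ determines $I_R(Y)$. Conditioning on $I_r(Y)$ and applying \eqref{pinsker}, we find that
\[h(R)-h(r)=\E\log\frac{\nu_{I_r(Y)}(X+Y)}{\nu_{I_R(Y)}(X+Y)}\geq2\,\E\Bigl[\Delta\bigl(\nu_{I_r(Y)},\nu_{I_R(Y)}\bigr)^2\Bigr]\geq\frac{1-\mu(G)}{72}.\]
It therefore suffices to prove that $\mu(G)\leq8/9$. Suppose not.

As $Lr$ divides $R$, Lemma \ref{pair} provides $d\in D$ with $16r<d<Lr$. Note that
\[L(d+4r)\leq\tfrac54Ld\leq2Ld\leq R/2.\]
Starting from $d_1=d$, we choose $d_2,\ldots,d_L\in D$ such that
\begin{equation}\label{chain}
\abs{d_{i+1}-d_i-d}\leq4r\qquad(1\leq i<L).
\end{equation}
Indeed, once $d_1,\ldots,d_i$ have been chosen for some $i<L$, we have $d\leq d_i\leq i(d+4r)$. Hence $4r\leq d_i+d\leq R/2-4r$, and Lemma \ref{closed} supplies $d_{i+1}$.

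By Lemma \ref{period} with $E=A$, each of the $L$ sets $A+d_i+[-2r,2r]$ has measure at least $5/6$. So some point $a$ belongs to at least $5L/6$ of them. For each of the corresponding indices $i$, pick $a_i\in A$ within $2r$ of $a-d_i$. If $i<j$ are two such indices, then $a_i-a_j$ is within $4r$ of $d_j-d_i$, and \eqref{chain} gives
\[d/2<d-8r\leq a_i-a_j\leq L(d+4r)\leq\tfrac54Ld.\]
Thus the $a_i$ are at least $5L/6$ distinct points of $A$, contradicting Lemma \ref{sparse}.
\end{proof}

\section{Accumulating the gains across scales}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=\abs{A+A}/\abs A$. We must show that
\begin{equation}\label{goal}
\log\abs A\leq\frac{12000\log M}{1-\al}\log K.
\end{equation}
This is trivial if $\abs A=1$. Otherwise $\abs{A+A}\geq2\abs A-1$ gives $\log K\geq\log(3/2)>1/3$. Regularity at radius $N$ gives $\abs A\leq MN^\al$, which already proves \eqref{goal} when $\al=0$.

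Now let $0<\al<1$, take $q$ and $h$ as above, and let $m\geq0$ be the integer with $q^m\leq N<q^{m+1}$. Since $I_1(Y)$ determines $Y$, we have $h(1)=H(X+Y\mid Y)=\log\abs A$. Also $h(q^m)\leq\log\abs{A+A}$. Summing Proposition \ref{local} over $r=q^j$ for $0\leq j<m$, we obtain
\[\log K\geq h(q^m)-h(1)\geq\frac m{648}.\]
Together with $\log K>1/3$, this gives $m+1\leq651\log K$.

Finally, $M\geq2$ and $\al(1-\al)\leq1/4$ imply that
\[q=4L^2\leq16M^{16/(\al(1-\al))}\leq M^{17/(\al(1-\al))}.\]
Therefore
\[\log\abs A\leq\log M+\al(m+1)\log q\leq\frac{18(m+1)\log M}{1-\al}\leq\frac{18\cdot651\log M}{1-\al}\log K,\]
and \eqref{goal} follows because $18\cdot651<12000$.
\end{proof}

\end{document}
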